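# Polynomial margins for directed quasi-wideness, and the exact exponent for sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreutzer and Tazari proved that a class of digraphs is nowhere crownful if and only if it is uniformly quasi-wide. Their margins are iterated exponentials. We prove the theorem with polynomial margins, the optimal number of deleted vertices, and a polynomial-time algorithm. For each fixed radius $r$, the best degree for digraphs excluding a crown of order $q$ is $\Theta(q^{2r})$. The same method determines the exact degree for planar, bounded-treewidth and $K_t$-minor-free undirected graphs. It also gives, at each radius, a complexity dichotomy for domination on subgraph-closed classes of digraphs.

## 1. Introduction

Paths in digraphs are directed and may have length zero. Undirected graphs are treated as symmetric digraphs. A vertex $x$ *$r$-reaches* $u$ if there is a path of length at most $r$ from $x$ to $u$. A set is *$r$-scattered* if no vertex $r$-reaches two of its elements. In an undirected graph, this means that its elements are pairwise at distance greater than $2r$.

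A class has *budget $s$ and margin $N$ at radius $r$* if the following holds. For every $G$ in the class, every $m\ge1$ and every $W\subseteq V(G)$ with $|W|\ge N(m)$, there are $S\subseteq V(G)$ and $U\subseteq W\setminus S$ such that $|S|\le s$, $|U|=m$, and $U$ is $r$-scattered in $G-S$. The class is *uniformly quasi-wide* if it has a budget and a margin at every radius.

The *crown* $S_q$ has sinks $v_1,\dots,v_q$ and, for each pair $i<j$, a source with arcs to $v_i$ and $v_j$. We use directed minors and their depth as defined in [KT]. A class is *nowhere crownful* if at every depth it excludes some crown. Throughout, write
$$D(r,s)=\binom{r+s}{r}.$$

### Previous results

**Digraphs.** The main theorem of Kreutzer and Tazari [KT] says that nowhere crownfulness and uniform quasi-wideness are equivalent. If $S_q$ is excluded at depth $r-1$, their proof gives budget $r\binom q2$ at radius $r$, and a margin that is an iterated exponential in $m$. They deduce that distance-$r$ dominating set is fixed-parameter tractable on nowhere crownful classes.

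Kreutzer, Muzi, Ossona de Mendez, Rabinovich and Siebertz [KMORS] developed the algorithmic theory of these classes and of classes of directed bounded expansion. In particular, the preprint version proves a polynomial duality between domination and scattered sets, and a polynomial kernel, for classes having both properties. I know of no earlier polynomial margin for general nowhere crownful classes.

**Undirected graphs.** The equivalence of nowhere denseness and uniform quasi-wideness is due to Nešetřil and Ossona de Mendez [NO]. The subsequent quantitative results are as follows.

- Kreutzer, Rabinovich and Siebertz [KRS] obtained polynomial margins.
- Pilipczuk, Siebertz and Toruńczyk [PST] obtained budget $t-1$ and degree $(4t+1)^{4rt}$ at radius $r$, when $K_t$ is excluded at depth $9r$.
- Filtser, Le, Mählmann, Pilipczuk and Pilipczuk [FLMPP] simplified that argument. Their metric and induced-minor versions have degrees of the form $2^{O(tr)}$.
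- Nadara, Pilipczuk, Rabinovich, Reidl and Siebertz [NPRRS] bounded the budget and degree on bounded expansion classes in terms of the weak $2r$-colouring number. For treewidth $s$ this number can be $D(2r,s)$. They also proved the lower bound $D(r,s)$ on the degree for treewidth $s$.

### New results

Constants implicit in bounds on margins do not depend on $m$.

**Theorem 1.** Fix $r\ge1$ and $q\ge3$, and put $s=\binom q2-1$.

(a) The digraphs excluding $S_q$ as a depth-$(r-1)$ minor have, at radius $r$, budget $s$ and margin
$$O\big(m^{200r^2D(r,s)}\big).$$
The sets $S$ and $U$ can be found in polynomial time, with $m$ part of the input.

(b) Even for the digraphs excluding $S_q$ at all depths, budget $s-1$ is impossible at radius $r$. With any constant budget, every margin for this class is $\Omega\big(m^{D(r,\lfloor s/2\rfloor)}\big)$.

Together with [KT], this shows that every uniformly quasi-wide class of digraphs has polynomial margins. For each fixed $r$, the best degree is $\Theta(q^{2r})$. For fixed $q$ and growing $r$ a gap remains: the best degree is $\Omega(r^{\lfloor s/2\rfloor})$ and $O(r^{s+2})$.

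**Theorem 2.** The following hold for undirected graphs at every radius $r\ge1$, with $t\ge3$.

(a) Suppose that a nowhere dense class has budget $s$ with some margin. Then it has budget $s$ with margin $O(m^{D(r,s)+\varepsilon})$ for every $\varepsilon>0$. For a bounded expansion class, the margin can be taken to be $O(m^{D(r,s)})$.

(b) The following classes have the stated budgets and optimal margins. No larger constant budget improves the order of the margin.

| Class | Budget | Optimal margin |
|---|---|---|
| planar | $2$ | $\Theta(m^{D(r,2)})$ |
| treewidth at most $s$ | $s$ | $\Theta(m^{D(r,s)})$ |
| $K_t$-minor-free | $t-2$ | $\Theta(m^{D(r,t-2)})$ |

(c) The graphs excluding $K_t$ at depth $3r+1$ have budget $t-2$ and margin $O(m^{2D(r,t-2)})$.

In (b), the upper bounds are new and meet the lower bound of [NPRRS]. Part (c) improves the hypothesis, budget and degree of [PST]. Its degree is less than $2^{r+t}$.

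In *Distance-$r$ Domination* we are given a digraph $G$, a target set $W\subseteq V(G)$ and a parameter $k$. We ask for at most $k$ vertices that together $r$-reach all of $W$. The usual distance-$r$ dominating set problem is the case $W=V(G)$. Let $\vec K_t^{\,\ell}$ be obtained from $K_{t,t}$ by replacing each edge with a path of length $\ell$ directed from the first side to the second.

**Theorem 3.** Fix $r\ge1$ and a class $\mathcal C$ of digraphs.

(a) Suppose that, for some $t$, no member of $\mathcal C$ contains any of $\vec K_t^{\,1},\dots,\vec K_t^{\,r}$ as a subgraph. Then Distance-$r$ Domination has a polynomial kernel on $\mathcal C$. The output digraph is an induced subgraph of the input.

(b) Otherwise, if $\mathcal C$ is closed under subgraphs, the problem is W[2]-hard on $\mathcal C$.

Part (a) covers all nowhere crownful classes and all classes of directed bounded expansion. It also covers classes in neither family, such as the $C_4$-free bipartite graphs directed from one side to the other. For undirected graphs, a dichotomy over all radii simultaneously follows from [DK, Dr].

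All three theorems rest on Lemma 6. It treats all distances up to $r$ together and allows deleted vertices to be restored. This avoids the repeated losses incurred by increasing the radius one step at a time.

## 2. Preliminaries

For $r\ge1$, an *$r$-funnel* with root $u$ is a vertex set $T\ni u$ such that every vertex of $T$ $(r-1)$-reaches $u$ in $G[T]$. A vertex outside $T$ *feeds* $T$ if it has an out-neighbour in $T$.

An *$(a,n)$-biclique of radius $r$* consists of $n$ disjoint $r$-funnels and $a$ vertices outside their union, called sources. Every source feeds every funnel. By convention there are no bicliques of radius zero.

An *$r$-crown of order $q$* consists of $q$ disjoint $r$-funnels $T_1,\dots,T_q$ and distinct vertices $x_{ij}$, for $i<j$, outside their union. The vertex $x_{ij}$ feeds $T_i$ and $T_j$.

A $(\binom q2,q)$-biclique of radius at most $r$ gives an $r$-crown of order $q$. An $r$-crown of order $q$ gives $S_q$ as a depth-$(r-1)$ minor.

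**Lemma 4.** Let $A,Y$ be disjoint vertex sets with $|A|=a\ge1$. For $x\in A$ and $y\in Y$, fix a path of length at most $r$ from $x$ to $y$. Let $T_y$ be the set of non-initial vertices of the fixed paths ending at $y$. Suppose that every vertex lies in at most $d$ of the sets $T_y$, and that $|Y|>arnd$. Then there is an $(a,n)$-biclique of radius $r$.

*Proof.* Each $T_y$ is an $r$-funnel with at most $ar$ vertices. Discard the at most $ad$ funnels that meet $A$, and choose disjoint funnels greedily. Each choice excludes at most $ard$ funnels, including itself. Since $ad+(n-1)ard<|Y|$, we can choose $n$ of them. ∎

The next lemma is the standard probabilistic deletion argument.

**Lemma 5.** Suppose that each pair of elements of a set $X$ *forbids* at most $h$ other elements, where $h\ge1$. If $|X|\ge4ht^2$, then $X$ has a *free* subset of size $t$, that is, a subset containing no pair together with an element it forbids. Such a subset can be found in polynomial time.

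*Proof.* Keep each element independently with probability $p=2t/|X|$. The expected number of kept elements is $2t$. The expected number of kept forbidden configurations is at most $h|X|^2p^3/2\le t$. Delete one element from each such configuration. The method of conditional expectations makes this deterministic. ∎

## 3. The spreading lemma

Restricting to the sets containing a popular element, until no element is popular, is familiar from work on sunflowers (see [ALWZ]). The new ingredient here is the rule for restoring deleted vertices.

**Lemma 6.** Let $r,s\ge0$ and $n\ge1$, and suppose that $G$ has no $(s+1,n)$-biclique of radius $r$. Put $c=2(s+1)rn+2$. Let $K\ge1$, and let $W\subseteq V(G)$ satisfy
$$|W|>(2c^rK)^{D(r,s)}.$$
In polynomial time one can find a set $S$ with $|S|\le s$, a map $\ell:S\to\{1,\dots,r\}$ and a nonempty set $Z\subseteq W\setminus S$ such that:

1. $\operatorname{dist}_{G-(S\setminus\{v\})}(v,z)=\ell(v)$ for all $v\in S$ and $z\in Z$;
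2. in $G-S$, every vertex $r$-reaches at most $|Z|/K$ elements of $Z$.

In particular $|Z|\ge K$, because each element of $Z$ reaches itself.

*Proof.* For $r=0$, take $S=\emptyset$ and $Z=W$. Assume $r\ge1$. Put $D=D(r,s)$ and $K_j=2c^{r-j}K$ for $0\le j\le r$.

Start with $S=\emptyset$ and $Z=W$. We maintain property 1, the bound $|S|\le s$, and $Z\cap S=\emptyset$. For $x\notin S$ and $0\le j\le r$, let
$$Z(x,j)=\{z\in Z:\operatorname{dist}_{G-S}(x,z)=j\}.$$
Call $(x,j)$ *heavy* if $|Z(x,j)|\ge |Z|/K_j$. If there is no heavy pair, we stop. Property 2 then holds, since $\sum_j1/K_j\le1/K$.

Otherwise choose a heavy pair $(x,j)$ with $j$ minimum. We show below that $|Z|>K_0$ at this point, so $j\ge1$. Replace $Z$ and $S$ by
$$Z'=Z(x,j),\qquad S'=\{v\in S:\ell(v)\le j\}\cup\{x\},$$
and set $\ell(x)=j$. These two sets are disjoint.

*Property 1 is preserved.* Fix $z\in Z'$. Let $P(x,z)$ be a path of length $j$ from $x$ to $z$ in $G-S$. For $v\in S'\setminus\{x\}$, let $P(v,z)$ be a path of length $\ell(v)$ from $v$ to $z$ in $G-(S\setminus\{v\})$.

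Every non-initial vertex of these paths lies outside $S$ and has distance less than $j$ to $z$ in $G-S$. It is therefore different from $x$. So for every $v\in S'$, the path $P(v,z)$ avoids $S'\setminus\{v\}$.

Suppose there were a shorter path from $v$ to $z$ avoiding $S'\setminus\{v\}$. It would have to meet $S\setminus S'$. Let $v'$ be its last vertex in that set. The subpath from $v'$ avoids $S\setminus\{v'\}$, so its length is at least $\ell(v')>j\ge\ell(v)$. This is a contradiction.

*The size bound is preserved.* Suppose $|S'|=s+1$. Apply Lemma 4 to the paths $P(v,z)$, with $A=S'$ and $Y=Z'$. By the minimality of $j$, each vertex lies in at most
$$\sum_{i<j}\frac{|Z|}{K_i}\le\frac{2|Z|}{cK_j}\le\frac{2|Z'|}{c}$$
of the sets $T_z$. Since $c>2(s+1)rn$, we obtain an $(s+1,n)$-biclique of radius $r$, a contradiction.

*Termination.* Let $a_i$ be the number of $v\in S$ with $\ell(v)=i$. A step preserves $a_1,\dots,a_{j-1}$ and increases $a_j$. Thus $(a_1,\dots,a_r)$ strictly increases in lexicographic order. There are exactly $D$ such vectors of nonnegative integers with sum at most $s$.

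Each step shrinks $Z$ by a factor of at most $K_0$. After $i\le D-1$ steps we therefore have $|Z|>K_0^{D-i}\ge K_0$, as required above. A $D$th step would produce $D+1$ distinct vectors, so the process stops earlier. ∎

## 4. A sunflower lemma

**Lemma 7.** Let $L\ge2$, $s\ge0$ and $n,m\ge1$. Let $(A_u)_{u\in X}$ be a family of finite sets such that:

(i) no $n$ of the sets have $s+1$ common elements;

(ii) there are no $L$ indices for whose pairs $\{u,v\}$ one can choose pairwise distinct elements $x_{uv}\in A_u\cap A_v$.

If $|X|\ge n(2mL^3)^{2L+2s}$, then in polynomial time one can find a set $S$ with $|S|\le s$ and a set $U\subseteq X$ with $|U|=m$, such that $A_u\cap A_v\subseteq S$ for all distinct $u,v\in U$.

*Proof.* We maintain a set $S$ and disjoint sets $B,P,Y\subseteq X$. Initially $Y=X$ and the other sets are empty. The invariants are as follows, where the indices in each condition are distinct.

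- (I1) $S\subseteq A_y$ for all $y\in Y$.
- (I2) $|A_u\cap A_v|\ge L^2$ for $u\in B$ and $v\in B\cup Y$.
- (I3) $1\le|(A_u\cap A_v)\setminus S|<L^2$ for $u\in P$ and $v\in P\cup Y$.
- (I4) $A_u\cap A_v\cap A_w\subseteq S$ for $u,v\in P$ and $w\in P\cup Y$.

Suppose $|Y|\ge n$, and take $y\in Y$. By (I1) and (i), we have $|S|\le s$. The pairwise intersections indexed by $B\cup\{y\}$ have distinct representatives by (I2). So do those indexed by $P\cup\{y\}$, by (I3) and (I4). Hence (ii) gives $|B|,|P|\le L-2$, and
$$\Phi:=|B|+|P|+2|S|\le2L+2s-4.\tag{1}$$

We now describe a round, assuming $|Y|\ge\max(n,2m)$. Join $u,v\in Y$ by an edge if $A_u\cap A_v\not\subseteq S$. If this graph has maximum degree at most $|Y|/m-1$, greedily find an independent set $U$ of size $m$ and stop.

Otherwise choose $u\in Y$ with at least $|Y|/(2m)$ neighbours. Put
$$J=\bigcup_{p\in P}(A_p\cap A_u)\setminus S.$$
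By (I3), $|J|\le(L-2)L^2$. Give each neighbour $y$ of $u$ one label:

- *large*, if $|A_u\cap A_y|\ge L^2$;
- otherwise *clean*, if $A_y\cap J=\emptyset$;
- otherwise, some element of $A_y\cap J$.

There are at most $L^3$ labels. Replace $Y$ by a largest label class, and update the other sets according to its label.

- For *large*, add $u$ to $B$.
- For *clean*, add $u$ to $P$. The new instances of (I4) hold because $A_y\cap J=\emptyset$ for all remaining $y$.
- For a label $x\in J$, (I4) shows that exactly one $p\in P$ has $x\in A_p$. Remove this $p$ from $P$ and add $x$ to $S$. No set indexed by the remaining elements of $P$ contains $x$, so (I3) persists.

All other instances of the invariants follow from the label or from the old invariants, since $u$ belonged to $Y$.

Each completed round increases $\Phi$ by one and shrinks $Y$ by a factor of at most $2mL^3$. After any number of rounds smaller than $2L+2s$, we still have $|Y|\ge2mL^3n$. By (1), the process must stop with the required set $U$. ∎

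## 5. Proof of Theorem 1(a)

We use only that $G$ has no $r$-crown of order $q$. In particular, it has no $(s+1,q)$-biclique of radius at most $r$. Set
$$L=16rq^2,\qquad n=2(s+1)rq+s+2,\qquad m'=4^s\max(m,q)+s,$$
$$M=n(2m'L^3)^{2L+2s},\qquad K=4(s+1)(2r+1)M^2.$$

Apply Lemma 6 at radius $r-1$, with this $K$ and the excluded $(s+1,q)$-biclique. The required size of $W$ is $O(m^e)$, where
$$e=(4L+4s)D(r-1,s)\le66rq^2D(r-1,s)\le198r^2D(r,s).$$
Here we used $q^2\le3(s+1)\le3(r+s)$ and $(r+s)D(r-1,s)=rD(r,s)$.

We obtain $S_0$ and $Z$ such that $|S_0|\le s$ and, in $H=G-S_0$, every vertex $(r-1)$-reaches at most $|Z|/K$ elements of $Z$. Steps 1–3 take place in $H$.

### Step 1: Choosing forks

A *fork* for a pair $\{u,v\}$ consists of a vertex $x$, its *apex*, and paths of length at most $r$ from $x$ to $u$ and to $v$ that share only $x$.

For every pair in $Z$, choose $s+1$ forks with distinct apices. If the pair has fewer than $s+1$ possible apices, choose one fork for each of them. Let $Q(u,v)$ be the set of vertices in the chosen forks. Then $|Q(u,v)|\le(s+1)(2r+1)$.

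Let $\{u,v\}$ forbid every other element of $Z$ that is $(r-1)$-reached by a vertex of $Q(u,v)$. A pair forbids at most $(s+1)(2r+1)|Z|/K$ elements. Lemma 5 gives a free set $X\subseteq Z$ of size $M$. From now on, retain only the chosen forks for pairs in $X$.

For $u\in X$, let $A_u$ be the set of apices of the chosen forks for pairs containing $u$. Let $T_u$ be the set of non-initial vertices of their paths to $u$. Every vertex of $T_u$ $(r-1)$-reaches $u$. Freeness therefore gives
$$Q(u,v)\cap T_w=\emptyset\qquad\text{for distinct }u,v,w\in X.\tag{2}$$

This has two consequences.

**(F1)** Every vertex lies in at most two of the sets $T_u$.

Indeed, a vertex of $T_u$ lies in some $Q(u,v)$, and (2) applies.

**(F2)** If $u\ne w$ and $x\in A_u\cap A_w$, then $\{u,w\}$ has a fork with apex $x$ whose paths lie in $T_u\cup\{x\}$ and $T_w\cup\{x\}$, respectively.

If $x$ is the apex of a chosen fork for $\{u,w\}$, use that fork. Otherwise take paths from $x$ to $u$ and to $w$ from chosen forks. The first path lies in some $Q(u,v)$ with $v\ne w$. By (2) it avoids $T_w$, so the two paths share only $x$.

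### Step 2: The hypotheses of Lemma 7

We verify (i) and (ii) for $(A_u)_{u\in X}$.

Suppose that a set $A$ of $s+1$ vertices lies in $n$ of the sets $A_u$. More than $2(s+1)rq$ of these indices $u$ lie outside $A$. By (F1), Lemma 4 applies with $d=2$ and gives an $(s+1,q)$-biclique of radius $r$. This contradiction proves (i).

Suppose that (ii) fails on a set $X'$ of $L$ indices. By (F2), each pair $f\subseteq X'$ has a fork as described there, with vertex set $R_f$ and apex $x_f$, and these apices are distinct. Let $f$ forbid:

- every $w\in X'\setminus f$ such that $T_w$ meets $R_f\setminus\{x_f\}$;
- one element of $g\setminus f$, for every pair $g\ne f$ with $x_g\in R_f$.

Each rule forbids at most $2r$ elements. For the first rule, use (F1) and the fact that each vertex of $R_f\setminus\{x_f\}$ already lies in some $T_u$ with $u\in f$. For the second, use the distinctness of the apices. Since $L=4\cdot4r\cdot q^2$, Lemma 5 gives a free set $X''\subseteq X'$ of size $q$.

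Among the forks for pairs in $X''$, no apex lies on another fork. Also $x_f\notin f$, because $q\ge3$ and so each element of $f$ lies on another fork.

For $u\in X''$, let $F_u$ consist of the non-initial vertices of the paths to $u$ in these forks. Then $F_u\subseteq T_u$ is an $r$-funnel. It contains none of the apices, and it is fed by $x_f$ whenever $u\in f$.

These funnels are disjoint. Suppose that $y\in F_u\cap F_w$ with $u\ne w$, where $y$ comes from the forks for pairs $f\ni u$ and $g\ni w$. The first forbidding rule forces $w\in f$ and $u\in g$. Thus $f=g=\{u,w\}$, contradicting the definition of a fork.

We have built an $r$-crown of order $q$. This contradiction proves (ii).

### Step 3: A scattered set

Lemma 7 gives a set $S_1$ with $|S_1|\le s$ and a set $U_1\subseteq X$ of size $m'$, such that $A_u\cap A_v\subseteq S_1$ for distinct $u,v\in U_1$.

For such a pair, all chosen apices lie in $S_1$, so fewer than $s+1$ were chosen. Hence *every* fork for $\{u,v\}$ in $H$ has its apex in $S_1$.

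Suppose that some vertex $r$-reaches both $u$ and $v$ in $H-S_1$. Take the last vertex of its path to $u$ that also lies on its path to $v$. This is the apex of a fork avoiding $S_1$, a contradiction.

Thus $U_1\setminus S_1$ is $r$-scattered in $G-S^*$, where $S^*=S_0\cup S_1$ and $|S^*|\le2s$.

### Step 4: Reducing the budget

For $u\in U_1\setminus S_1$, let $S(u)$ be the set of $v\in S^*$ having a path to $u$ of length at most $r$ with no other vertex in $S^*$. There are at most $4^s$ possible sets $S(u)$. Hence there is a set $U\subseteq U_1\setminus S_1$ of size $\max(m,q)$ on which $S(u)$ has a common value $S$.

If a path of length at most $r$ ends in $U$ and meets $S^*$, then its last vertex in $S^*$ belongs to $S$. Therefore $U$ is $r$-scattered already in $G-S$.

For each $u\in U$, consider the set of vertices that $(r-1)$-reach $u$ in $G-S^*$. These sets are disjoint $r$-funnels, and every vertex of $S$ feeds all of them. Since $|U|\ge q$, we conclude that $|S|\le s$. Any $m$ elements of $U$ give the required set.

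For fixed $r$, all forks can be enumerated in polynomial time. The other steps are polynomial by Lemmas 5–7. ∎

## 6. Upper bounds for undirected graphs

**Proposition 8.** Fix $r,n\ge1$, $s\ge0$, $\alpha>0$ and $0\le\eta<1$. Consider the undirected graphs with no $(s+1,n)$-biclique of radius $r$, in which every $k$-vertex depth-$r$ minor has at most $\alpha k^{1+\eta}$ edges. At radius $r$, they have budget $s$ and margin $O(m^{D(r,s)/(1-\eta)})$.

*Proof.* Apply Lemma 6 with a parameter $K\ge2$. Work in $G-S$, and put $d=|Z|/K\ge1$. Let $\Gamma$ be the graph on $Z$ joining vertices at distance at most $2r$. For each edge $uv$ of $\Gamma$, fix a shortest $u$–$v$ path $P_{uv}$. At most $(2r+1)d$ elements of $Z$ lie within distance $r$ of this path.

We use the sampling method of Clarkson and Shor [CS]. Select each element of $Z$ independently with probability $p=1/(2d)$. Say that an edge $uv$ *survives* if $u$ and $v$ are selected and no other selected vertex is within distance $r$ of $P_{uv}$. Since $(1-p)^d\ge1/2$, each edge survives with probability at least $2^{-2r-1}p^2$.

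The surviving edges form a depth-$r$ minor of $G$. To see this, split each surviving path $P_{uv}$, by deleting one edge, into two subpaths of length at most $r$. Let the branch set of $u$ be the union of the subpaths starting at $u$. Suppose that a vertex lies both on the $u$-part of $P_{uv}$ and on the $w$-part of $P_{wz}$, where $u\ne w$. Survival forces $w=v$ and $z=u$. But the two parts of one path are disjoint. Hence the branch sets are disjoint.

The number $k$ of selected vertices has mean $K/2\ge1$, so $\mathbb E k^2\le K^2$. By Jensen's inequality, $\mathbb E k^{1+\eta}\le K^{1+\eta}$. Comparing the two bounds on the expected number of surviving edges gives
$$|E(\Gamma)|\le2^{2r+3}\alpha K^{\eta-1}|Z|^2.$$
By Turán's theorem and $|Z|\ge K$, the graph $\Gamma$ has an independent set of size at least
$$\frac{|Z|^2}{2|E(\Gamma)|+|Z|}\ge\frac{K^{1-\eta}}{2^{2r+4}\alpha+1}.$$
This set is $r$-scattered in $G-S$. It has size at least $m$ for a suitable $K=O(m^{1/(1-\eta)})$. ∎

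**Proof of the upper bounds in Theorem 2.**

(a) Suppose that the class has budget $s$ and margin $N$. Then it has no $(s+1,N(s+2))$-biclique of radius $r$. Indeed, let $W$ be the set of roots of such a biclique. Deleting at most $s$ vertices leaves one source, and two of any $s+2$ funnels, untouched. So no $s+2$ roots become scattered.

On a nowhere dense class, the density hypothesis of Proposition 8 holds for every $\eta>0$ with a suitable $\alpha$ [NO]. On a bounded expansion class it holds with $\eta=0$, by definition.

(b) All three classes have bounded expansion. An $(a,a)$-biclique gives a $K_{a,a}$ minor. Thus planar graphs have no $(3,3)$-biclique.

Merging $a-1$ of the sources into distinct funnels turns an $(a,a)$-biclique of radius $r$ into a depth-$r$ model of $K_{a+1}$. Thus $K_t$-minor-free graphs have no $(t-1,t-1)$-biclique, and graphs of treewidth at most $s$ have no $(s+1,s+1)$-biclique. Apply Proposition 8 with $\eta=0$.

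(c) As in (b), there is no $(t-1,t-1)$-biclique of radius $r$. By a result of Alon, Krivelevich and Sudakov [AKS], in the form used in [PST], every $k$-vertex graph with more than $\binom{t+1}2k^{3/2}$ edges has $K_t$ as a depth-1 minor. A depth-1 minor of a depth-$r$ minor is a depth-$(3r+1)$ minor. So Proposition 8 applies with $\eta=1/2$. ∎

## 7. Lower bounds

We use a sparse, directed relative of the constructions in [GKRSS, NPRRS]. The new point is that it excludes crowns of order $O(\sqrt s)$.

### The construction

Define ordered rooted trees $T(r,s)$ as follows. If $r=0$ or $s=0$, the tree is a single node. Otherwise the subtrees of the root are, in order,
$$T(r-1,s),\ T(r-1,s-1),\ \dots,\ T(r-1,1).$$
By induction, $T(r,s)$ has height at most $r$ and exactly $D=D(r,s)$ nodes. Number its nodes $1,\dots,D$ in postorder. For $i<D$, let $p(i)>i$ be the parent of $i$. We need two properties.

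**(T1)** If $i<j<p(i)$, then $p(i)$ is an ancestor of $j$.

This holds because each subtree is an interval ending at its root.

**(T2)** For every $h$, at most $s$ nodes $i$ satisfy $i\le h<p(i)$.

Suppose that $h$ lies in the $a$th subtree of the root. The earlier subtrees contribute their $a-1$ roots. If $h$ is the root of the $a$th subtree, that subtree contributes one node. Otherwise it contributes at most $s-a+1$ nodes, by induction.

For $b\ge1$, let the vertices of the digraph $G_b(r,s)$ be the nonempty words of length at most $D$ over $\{1,\dots,b\}$. For $|x|<D$, put an arc from $x$ to each extension of $x$ of length $p(|x|)$. Let $W$ be the set of the $b^D$ words of length $D$. Every word counts as a prefix and an extension of itself.

For a possibly empty word $w$, put
$$C(w)=\{x:\ x\text{ is a nonempty prefix of }w,\ |x|<D,\ p(|x|)>|w|\}.$$
By (T2), $|C(w)|\le s$.

**Lemma 9.** Let $G=G_b(r,s)$.

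(a) If $U\subseteq W\setminus S$ is $r$-scattered in $G-S$, then $|U|\le b(1+D|S|)$.

(b) The underlying undirected graph of $G$ has treewidth at most $s$.

(c) If $q\ge3$ and $S_q$ is a directed minor of $G$, then $s\ge\frac12\binom q2$.

*Proof.* (a) Mark the empty word and all prefixes of words in $S$. At most $1+D|S|$ words are marked. For $u\in U$, let $u^*$ be its shortest unmarked prefix. There are at most $b(1+D|S|)$ possibilities for $u^*$.

No extension of $u^*$ lies in $S$. Following the parent map therefore gives a path of length at most $r$ from $u^*$ to $u$ in $G-S$. Since $U$ is scattered, the map $u\mapsto u^*$ is injective.

(b) Use the prefix tree of all words as the decomposition tree. Give the empty word the empty bag. Give a nonempty word $w$ the bag $\{w\}\cup C(w^-)$, where $w^-$ is $w$ without its last letter.

Every arc lies in the bag of its head. A word $x$ with $|x|<D$ lies in exactly the bags of its extensions of length at most $p(|x|)$, and these form a subtree. A word of length $D$ lies only in its own bag.

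(c) Take a directed model of $S_q$. Let $t_i$ be the sink of the branch set of $v_i$. For each pair $\{i,j\}$, the model supplies paths from a common vertex to $t_i$ and to $t_j$. Shorten them to paths $P_{ij}$ to $t_i$ and $P_{ji}$ to $t_j$ that share only their initial vertex $x_{ij}=x_{ji}$.

The vertex $x_{ij}$ lies in the branch set of the source for $\{i,j\}$. The path $P_{ij}$ stays within that branch set and the branch set of $v_i$. Consequently, the $x_{ij}$ are distinct, all these paths have positive length, and
$$P_{ij}\cap P_{kj}=\emptyset\qquad\text{for distinct }i,j,k.\tag{3}$$

The second vertices of $P_{ij}$ and $P_{ji}$ are different words of length $p(|x_{ij}|)$. They are prefixes of $t_i$ and $t_j$, respectively. Hence neither of $t_i,t_j$ is a prefix of the other, and the length $h_{ij}$ of their longest common prefix satisfies
$$|x_{ij}|\le h_{ij}<p(|x_{ij}|).\tag{4}$$

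Choose a longest word $w$ that is a prefix of more than $q/2$ of the words $t_i$. Let $I$ be the set of these indices, and put $a=|I|\ge2$. Every $t_i$ with $i\in I$ properly extends $w$. We count vertices $x_{ij}$ in $C(w)$.

*Pairs inside $I$.* Partition $I$ according to the letter following $w$. By the choice of $w$, each part has size at most $q/2$. By convexity, the sum of the squares of the part sizes is at most $(q/2)^2+(a-q/2)^2$. So at least $(q/2)(a-q/2)$ pairs have their elements in different parts. For each such pair, (4) gives $x_{ij}\in C(w)$.

*Pairs leaving $I$.* Fix $j\notin I$. The numbers $h_{ij}$ for $i\in I$ are equal and smaller than $|w|$. Thus the $x_{ij}$ for $i\in I$ are distinct prefixes of $w$. Let $x_{kj}$ be the longest, and let $i\in I\setminus\{k\}$. By (4),
$$|x_{ij}|<|x_{kj}|<p(|x_{ij}|).$$
By (T1), $p(|x_{ij}|)$ is an ancestor of $|x_{kj}|$. If $p(|x_{ij}|)\le|w|$, then the prefix of $w$ of that length lies on both $P_{ij}$ and $P_{kj}$, contrary to (3). Hence $x_{ij}\in C(w)$. This gives $a-1$ elements of $C(w)$ for each $j\notin I$.

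Since $a-1\ge(q-1)/2$, the two counts give
$$s\ge\frac q2\Big(a-\frac q2\Big)+(q-a)(a-1)\ge\frac{q-1}2\cdot\frac q2=\frac12\binom q2.\qquad∎$$

**Proof of Theorem 1(b) and the lower bounds in Theorem 2(b).** Fix a budget $\sigma$. For large $m$, take
$$b=\left\lfloor\frac{m-1}{1+D\sigma}\right\rfloor.$$
Then $|W|=\Omega(m^D)$. By Lemma 9(a), no $m$ elements of $W$ become $r$-scattered after at most $\sigma$ deletions. This remains true in the underlying undirected graph.

Graphs of treewidth at most $2$ are planar, and graphs of treewidth at most $t-2$ are $K_t$-minor-free. So Lemma 9(b) completes Theorem 2(b).

For Theorem 1(b), let $s=\binom q2-1$ and use $G_b(r,\lfloor s/2\rfloor)$. By Lemma 9(c) it has no $S_q$ minor. This proves the lower bound on the margin.

Finally, take $s$ sources, each with arcs to the same arbitrarily large set of sinks. This digraph has no $S_q$ minor, since fewer than $\binom q2$ of its vertices have an outgoing arc. Two sinks become scattered only when all $s$ sources are deleted. ∎

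## 8. Proof of Theorem 3

**(a)** We may assume $t\ge2$ and $k\ge1$.

*Excluding a biclique.* Put $a=(tr)^r$ and $n=tr\binom at$. We claim that no $G\in\mathcal C$ has an $(a,n)$-biclique of radius $r$.

Suppose it has one. In each funnel take a shortest-path tree directed towards the root. Attach the sources as leaves, and repeatedly prune all other leaves. The resulting tree has $a$ leaves and height at most $r$, so some vertex of the funnel has at least $tr$ children. Hence $t$ sources reach that vertex by internally disjoint paths of a common length $\ell\le r$.

By the choice of $n$, some $t$ funnels yield the same $t$ sources and the same $\ell$. They give a copy of $\vec K_t^{\,\ell}$, a contradiction. So Lemma 6 applies with $s=a-1$.

*An all-or-few property.* For the set $Z$ given by Lemma 6, the following holds in $G$ itself:
$$\text{every vertex $r$-reaches either all of $Z$ or at most $|Z|/K$ elements of $Z$.}\tag{5}$$
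Indeed, suppose that a path of length at most $r$ from $x$ to $Z$ meets $S$. Let $v$ be its last vertex in $S$. Property 1 gives $\operatorname{dist}_G(x,v)+\ell(v)\le r$, so $x$ $r$-reaches all of $Z$. If there is no such path, property 2 gives the second alternative.

*Reducing the targets.* We use the irrelevant-vertex strategy of Dawar and Kreutzer [DK]. Take $K=k+2$. While $W$ exceeds the threshold in Lemma 6, compute $Z\subseteq W$ and remove any one $z\in Z$ from $W$.

This preserves the solutions of size at most $k$. Since $|Z|\ge k+2$, we have $k|Z|/(k+2)<|Z|-1$. By (5), any set of at most $k$ vertices that $r$-reaches $Z\setminus\{z\}$ contains a vertex that $r$-reaches all of $Z$.

We end with a target set $W_0$ of size $O(k^{D(r,s)})$.

*Reducing the digraph.* The family of out-balls of radius $r$ has bounded VC-dimension. Indeed, any set exceeding the threshold of Lemma 6 for $K=3$ has a subset $Z$ with $|Z|\ge3$ satisfying (5). No ball contains exactly $|Z|-1$ elements of $Z$, so the set is not shattered.

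By the Sauer–Shelah lemma, the balls have only $|W_0|^{O(1)}$ distinct intersections with $W_0$. For each intersection, keep the centre of one ball realizing it, together with shortest paths from that centre to the elements of the intersection. Let $G_0$ be the subgraph induced by $W_0$ and the kept vertices. It has $k^{O(1)}$ vertices.

A solution of $(G,W_0,k)$ becomes a solution of $(G_0,W_0,k)$ when each of its vertices is replaced by the corresponding kept centre. Conversely, a solution in $G_0$ is a solution in $G$. Thus $(G_0,W_0,k)$ is the required kernel.

**(b)** For some fixed $\ell\le r$, the class contains $\vec K_t^{\,\ell}$ for all $t$, along with all their subgraphs. We reduce from Set Cover, which is W[2]-hard when parameterized by the solution size. We may assume that every element lies in some set.

Create a vertex for each set and each element. Add a private path of length $\ell$ from each set to each of its elements. The resulting digraph belongs to $\mathcal C$. Let $W$ be the set of element vertices.

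A set vertex $r$-reaches exactly its own elements in $W$. Every other vertex reaches just one element of $W$ and can be replaced by a set containing that element. Hence the two instances have the same optimum. ∎
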